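# FRONT TRANSITIONS AND FRONT ANNIHILATION FROM LARGE INITIAL DATA

Claude

*Autonomous unpublished manuscript*

We determine the long time behavior of a bistable activator-inhibitor system with a non-diffusing inhibitor near its nonequilibrium Ising-Bloch bifurcation, on the line or in a channel. The initial data may contain many fronts, curved fronts and vortices. For the symmetric system and any prescribed energy bound, we prove that close enough to the bifurcation every solution resolves into finitely many diverging planar traveling fronts, at most one on each stable velocity branch. When an advective field exceeds the value at which a Bloch branch ends, every solution connecting the two uniform states converges exponentially to the one remaining front.

05.45.-a, 82.40.Ck

## I. INTRODUCTION

At a nonequilibrium Ising-Bloch (NIB) bifurcation a standing front gives way to two fronts that travel in opposite directions [1–3]. Elphick, Hagberg and Meron [4] found that near this point the front velocity is a multivalued function of an applied field. Using a formal expansion about one planar front, they showed that a front driven past the end of its velocity branch switches to the other branch.

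The expansion was later extended to curved and interacting fronts [5], and reductions of this type were justified by invariant manifold methods for related models [6–8]. These results concern solutions that start near one front, or near a given array of distant fronts, and hold while the solutions stay there. Descriptions of large solutions are available for scalar equations [9], gradient systems [10], the damped Klein-Gordon equation [11], and a sharp interface limit of excitable media [12]. The proofs rest on a comparison principle, a decreasing energy, or the reduction to a free boundary problem. We know of no such description for the activator-inhibitor equations themselves in the Bloch regime.

In this paper we give one near the NIB bifurcation. We show that the velocity branches of Ref. [4] account for the final state of every solution of the symmetric system below an arbitrary prescribed energy. In particular, the front transition takes place whatever the number and shape of the initial fronts.

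Two features of the equations make this possible. First, the known Lyapunov functional of the system [13] ceases to be one exactly at the NIB point. Just beyond that point it still drives the solution into a neighborhood of an array of planar fronts. Second, neighboring fronts attract. The attraction is not reciprocal when the fronts move, but it suffices to exclude every bound state, steady or oscillating.

We study the model used in section II of Ref. [4],

$$u_t=u-u^3-v+\nabla^2u,\qquad v_t=\epsilon(u-a_1v-a_0)+Jv_x, \tag{1}$$

with $a_1>1$. The domain is $\Omega=\mathbb R\times\mathbb T$, where $x\in\mathbb R$ and $\mathbb T$ is a flat torus of any dimension. This includes the line and, by reflection, rectangular channels with no-flux walls. The bifurcation occurs at $\epsilon_c=a_1^{-2}$, $a_0=J=0$. The equation found in Ref. [4] for the velocity $C$ of a front with the up state on its left is

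$$\dot C=a_1(\epsilon_c-\epsilon)C-\tfrac25(a_1-1)C^3+\frac{J}{a_1}+\frac{3a_0}{\sqrt2\,a_1(a_1-1)}. \tag{2}$$

In section II we construct the exact velocity-field relation. In section III we show that large data relax to arrays of planar fronts. In section IV we derive equations of motion for these arrays that hold for all later times, and settle the case of one front, including $a_0\ne0$. In section V we settle the case of many fronts for $a_0=0$; the main result is Eq. (29). Section VI discusses consequences and limitations. The general plan, an energy argument followed by modulation equations, follows Refs. [10,11].

## II. THE VELOCITY-FIELD RELATION

Let $u_-<u_m<u_+$ be the zeros of $u-u^3-(u-a_0)/a_1$, and put $\bar u=(u_++u_-)/2$ and $\alpha=(u_+-u_-)/2$. We take $(u-\bar u)/\alpha$ and $(a_1v+a_0-\bar u)/\alpha$ as new fields and $\alpha(x+Jt)$ as the new coordinate. We also multiply transverse lengths by $\alpha$ and time by $\alpha^2$. Keeping the old names, we obtain

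$$u_t=\nabla^2u-ju_x+f(u)-w,\qquad v_t=\rho(u-v), \tag{3}$$

where $w=(v-u)/b$, $f(u)=(1-u^2)(u-\beta)$, and

$$b=a_1\alpha^2,\quad j=\frac J\alpha,\quad \beta=\frac{u_m-\bar u}{\alpha},\quad \rho=\frac{1-\sigma}{b},\quad \sigma=1-\frac{\epsilon}{\epsilon_c}.$$

The distance from the bifurcation is $\eta=|\sigma|+|j|+|\beta|$. For $a_0=0$ we have $\beta=0$ and $b=a_1-1$. We regard $b$ and $\mathbb T$ as fixed. All estimates are locally uniform in $b$ and in the periods of $\mathbb T$, so their slight dependence on $a_0$ is harmless. Integrals over $\Omega$ are averaged across the channel, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product.

The Ising front is $u=v=Q(x)=\tanh(x/\sqrt2)$. It satisfies $\|Q'\|_2^2=m=2\sqrt2/3$ and $\|Q''\|_2^2=2m/5$. The operator $\mathcal H=-\nabla^2+3Q^2-1$ is nonnegative, and its zero eigenvalue is simple and isolated, with eigenfunction $Q'$.

For a planar front $(U,V)(x-\rho\ell t)$, the second equation in (3) reads $V-U=\ell V'$. Hence

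$$V=U+T_\ell U,\qquad T_\ell U(x)=\int_0^\infty e^{-s}\,[U(x+\ell s)-U(x)]\,ds,$$

and $\ell$ measures the lag of $v$ behind $u$. The first equation becomes

$$U''+\Gamma U'+f(U)-b^{-1}T_\ell U=0, \tag{4}$$

with $\Gamma=\rho\ell-j$. We solve (4) for $U$ and $\Gamma$ as functions of $\ell$ and $\beta$, and impose this last condition afterwards.

Let $B^r$ be the space of functions whose derivatives up to order $r$ are continuous and $O(e^{-6|x|/5})$. Write $U=Q+\phi$ with $\phi\in B^{r+2}$ and $\langle\phi,Q'\rangle=0$. The $i$th $\ell$-derivative of $T_\ell$ is bounded from $B^{r+i}$ to $B^r$, so the left side of (4) is a $C^1$ map into $B^r$. Its derivative at the Ising front is $(\phi,\Gamma)\mapsto-\mathcal H\phi+\Gamma Q'$, which is invertible because $6/5<\sqrt2$.

The implicit function theorem gives a locally unique solution $U_\ell$, $\Gamma(\ell)$ for $|\ell|\le\ell_0$ and small $\beta$. Taking $r$ large and differentiating (4) repeatedly gives any fixed number of derivatives with respect to $\ell$ and $\beta$. At $\ell=0$ we have $U_0=V_0=Q$ and $\Gamma=\sqrt2\beta$. Differentiating (4) once shows that

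$$\partial_\ell U_\ell=0,\qquad \partial_\ell V_\ell=Q'\qquad\text{at }\ell=\beta=0. \tag{5}$$

Multiplying (4) by $U'$ and using $T_\ell U=\ell U'+\ell^2U''+\ell^3U'''+O(\ell^4)$, we find

$$\Gamma\|U'\|_2^2=\tfrac43\beta+b^{-1}\left(\ell\|U'\|_2^2-\ell^3\|U''\|_2^2\right)+O(\ell^4).$$

The profile $(U_\ell,V_\ell)$ is therefore a traveling front of (3) exactly when $\ell$ is a root of

$$g(\ell)=j+\Gamma(\ell)-\rho\ell=j+\sqrt2\beta+\frac{\sigma}{b}\ell-\frac{2}{5b}\ell^3+O(\ell^4+|\beta\ell|). \tag{6}$$

Its velocity in the original variables is $C=\alpha\rho\ell-J$. After decreasing $\ell_0$ we have

$$g'''\le-1/b\qquad\text{for }|\ell|\le\ell_0. \tag{7}$$

For small $\eta$ there are thus between one and three roots. We call a root stable if $g'<0$ there. Since $g'$ is concave, a stable root is the smallest or the largest one.

When $\beta=0$, uniqueness gives $U_{-\ell}(x)=-U_\ell(-x)$, and $\Gamma$ is odd. For $\sigma>0$ the branches then end at $j=\pm j_c$, where

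$$j_c=\max_{0\le\ell\le\ell_0}[\Gamma(\ell)-\rho\ell]=\frac{2}{3b}\sqrt{\frac56}\,\sigma^{3/2}\,[1+O(\sigma)]. \tag{8}$$

For $|j|<j_c$ there are two stable Bloch branches with an Ising branch between them. For $|j|>j_c$, and also for $\sigma<0$, there is a single root, and it is stable.

We will also need the tails for $\beta=0$. The function $y=1-U_\ell$ solves $\mathcal P(\partial_x)y=-3y^2+y^3$, where

$$\mathcal P(\zeta)=\zeta^2+\Gamma\zeta-2-\frac{\ell\zeta}{b(1-\ell\zeta)}.$$

Let $\chi$ be a smooth cutoff that vanishes for $x<-1$ and equals one for $x>0$. Then $\mathcal P(\partial_x)(\chi y)=O(e^{-12|x|/5})$, so its two-sided Laplace transform is analytic and bounded for $|\mathrm{Re}\,\zeta|\le2$. In this strip $\mathcal P=\zeta^2-2+O(|\ell\zeta|)$. Its only zero with negative real part is a simple real zero $-\lambda(\ell)$, which is smooth in $\ell$. Moving the inversion contour from $\mathrm{Re}\,\zeta=0$ to $\mathrm{Re}\,\zeta=-2$ gives, uniformly in $\ell$,

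$$1-U_\ell(x)=1+U_{-\ell}(-x)=A(\ell)e^{-\lambda(\ell)x}+O(e^{-2x}),\qquad x\ge0. \tag{9}$$

Here $A$ is continuous, $A(0)=2$ and $\lambda(0)=\sqrt2$.

## III. RELAXATION OF LARGE DATA TO PLANAR FRONTS

We define the energy by

$$L=\int_\Omega\left[\tfrac12|\nabla u|^2+\tfrac14(1-u^2)^2+\tfrac b2w^2\right],$$

so that the Ising front has energy $m$. We fix arbitrary numbers $R$ and $L_0$ and consider all Lipschitz initial data with

$$|u|,\ |v|,\ |\nabla u|,\ |\nabla v|\le R,\qquad L\le L_0. \tag{10}$$

The letter $M$ denotes constants that depend only on $b$, $\mathbb T$, $R$ and $L_0$.

Large squares $|u|,|v|\le M$ are invariant under (3), since the vector field does not point outward on their sides. Heat kernel estimates then bound $\nabla u$, and the equation for $v$ bounds $\nabla v$. Solutions are therefore global, uniformly Lipschitz in space and uniformly Hölder in time. Finite energy forces $(u,v)$ to approach $(1,1)$ or $(-1,-1)$ at each end of $\Omega$, and these limits do not change with time.

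With $G=-\nabla^2u-u+u^3$ and $h=ju_x+\beta(1-u^2)$, equations (3) are equivalent to

$$u_t=-G-h-w,\qquad bw_t=G+h+\sigma w. \tag{11}$$

Consequently

$$\dot L=-\|G\|_2^2+\sigma\|w\|_2^2+\langle w-G,h\rangle\le-\tfrac12\|G\|_2^2+M\eta L. \tag{12}$$

The term $\sigma\|w\|_2^2$ changes sign at the NIB point and supplies energy in the Bloch regime.

We first identify the bounded finite-energy solutions of $G=0$ by the sliding method [14]. Such a solution satisfies $|u|\le1$. After a change of sign we may assume that $u\to1$ as $x\to+\infty$.

If $u-Q(x-s)$ is negative somewhere, it attains a negative minimum, at which $u-u^3\le Q-Q^3$. This is impossible where $u>1/\sqrt3$ or $Q<-1/\sqrt3$, because the cubic is decreasing on those ranges. The minimum therefore lies in a region $s-s_0\le x\le x_0$, with $s_0$ and $x_0$ independent of $s$. For large $s$ this region is empty, so $u\ge Q(x-s)$.

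Now decrease $s$. If the inequality holds for all $s$, then $u\equiv1$. Otherwise the two functions touch at the last admissible $s$, since the negative minima for slightly smaller $s$ stay in a compact set. The strong maximum principle then makes them equal. The only solutions are thus $\pm1$ and the translates of $\pm Q$.

We say that $(u,v)$ is *$\kappa$-close to $N$ fronts* if both fields differ uniformly by less than $\kappa$ from

$$\mathcal Q=\pm\Big\{-1+\sum_{i=1}^Ns_i\,[Q(x-x_i)+1]\Big\},\qquad s_i=(-1)^{i-1},$$

for some positions with $x_{i+1}-x_i>1/\kappa$.

Consider a sequence of solutions on $0\le t\le1$ that obey the uniform bounds above, with $L(0)\le L_0+m$, $\eta\to0$ and $\int_0^1\|G\|_2^2\,dt\to0$. We pass to subsequences as needed. By (11),

$$\|w(t)-w(0)\|_2\to0,\qquad \|u(t)-u(0)+tw(0)\|_2\to0, \tag{13}$$

uniformly in $t$. Any locally uniform limit of spatial translates therefore has the form $u(t)=u(0)-tw(0)$, and it solves $G=0$ for all $t$. The coefficient of $t^3$ in this equation gives $w(0)^3=0$. Since the translates were arbitrary, $w\to0$ uniformly, and every such limit of $u$ is $\pm1$ or a translate of $\pm Q$.

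Each nonconstant limit carries energy $m$, so only finitely many can be extracted along mutually diverging sequences of translates. Let their number be $N$. Away from them $u$ is uniformly near $\pm1$, and so their signs alternate. It follows that $\phi=u(t)-\mathcal Q\to0$ uniformly, for an array $\mathcal Q$ that is independent of $t$ and has diverging gaps.

To see that no energy is left over, write

$$-\nabla^2\phi+[3\mathcal Q^2-1+o(1)]\phi=G(u)-G(\mathcal Q),\qquad \|G(\mathcal Q)\|_2\to0.$$

Multiply by $\phi$ and integrate. We have $3\mathcal Q^2-1\ge1$ outside a set of bounded measure, and $\phi\to0$ uniformly on that set. Hence $\|\phi(t)\|_{H^1}\le M\|G(t)\|_2+o(1)$.

Choose one time in $[0,1/3]$ and one in $[2/3,1]$ at which $\|G\|_2\to0$. The two values of $u$ are then close in $L^2$, and (13) gives $\|w\|_2\to0$. Thus $L\to Nm$ at these times. By the equality in (12), $L(0)\to Nm$ as well.

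For integer $n$ put $D(n)=\int_n^{n+1}\|G\|_2^2\,dt$. Arguing by contradiction, we have obtained the following. For every $\kappa>0$ there is $D_\kappa>0$ such that the conditions $\eta\le D_\kappa$, $D(n)\le D_\kappa$ and $L(n)\le L_0+m$ imply $|L(n)-Nm|<\kappa$ for some integer $N$. They also imply that the solution is $\kappa$-close to $N$ fronts throughout $[n,n+1]$.

We now iterate. While $L(n)\le L_0+m$, Eq. (12) gives

$$L(n+1)\le L(n)-\tfrac12D(n)+M\eta. \tag{14}$$

Given a small $\kappa$, choose $\kappa_1$ smaller than $D_\kappa/7$, than $m/3$, and than the distance from $L_0$ to the next larger multiple of $m$. Take $\eta\le\min(D_\kappa,D_{\kappa_1})$ so small that $M\eta\le\min(\kappa_1/2,D_{\kappa_1}/4)$.

Then $L(n)$ never rises by more than $\kappa_1$ in one step. It falls by at least $D_{\kappa_1}/4$ whenever it is not within $\kappa_1$ of a multiple of $m$. Each set $\{L\le Nm+2\kappa_1\}$ with $N\le L_0/m$ is therefore forward invariant, and the sequence enters one of them.

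Let $N$ be the smallest index of a set that is entered. The sequence cannot fall below $Nm-\kappa_1$, for it would then continue to fall and enter the next set. Hence (14) gives $D(n)\le7\kappa_1<D_\kappa$ for all large $n$. We conclude:

*For every $\kappa>0$ and all sufficiently small $\eta$, each solution with data (10) is $\kappa$-close to a fixed number $N\le L_0/m$ of planar fronts for all $t$ beyond some time $t_0$.*

## IV. THE DYNAMICS OF INTERACTING FRONTS

From now on $t\ge t_0$, $\eta\le\kappa$, and either $\beta=0$ or $N\le1$. The symbol $o(1)$ denotes a quantity that tends to zero with $\kappa$, uniformly in time and in the solution. Changing the signs of $u$, $v$ and $\beta$ if necessary, we assume that $u\to-1$ as $x\to-\infty$.

Write $U_i=U_{\ell_i}(x-x_i)$, $V_i=V_{\ell_i}(x-x_i)$ and $Q_i=Q(x-x_i)$. We decompose the solution as

$$u=u^a+\phi,\qquad v=v^a+\psi,$$

$$u^a=-1+\sum_is_i(U_i+1),\qquad v^a=-1+\sum_is_i(V_i+1),$$

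and require $\langle\phi,Q_i'\rangle=\langle\psi,Q_i'\rangle=0$. By (5), the Jacobian of these conditions with respect to $(x_i,\ell_i)$ is within $o(1)$ of a block diagonal matrix with blocks $s_im\left(\begin{smallmatrix}1&0\\1&-1\end{smallmatrix}\right)$. The conditions therefore determine $C^1$ functions $x_i(t)$ and $\ell_i(t)$.

Let $z=(\phi,\psi)$, $Z=\|z\|_\infty$ and $d_i=x_{i+1}-x_i$. Then $Z$, $\ell_i$ and $1/d_i$ are all $o(1)$. We introduce

$$F_i^+=e^{-\lambda(-\ell_{i+1})d_i},\qquad F_i^-=e^{-\lambda(\ell_i)d_i},\qquad F_0^\pm=F_N^\pm=0.$$

The first measures the pull of front $i+1$ on front $i$, and the second the pull of front $i$ on front $i+1$. We also set

$$F=\max_{i,\pm}F_i^\pm,\qquad \mathcal R=\max_i|g(\ell_i)|+F.$$

Substituting into (3) and using (4), we obtain

$$\begin{aligned}\phi_t&=\nabla^2\phi-j\phi_x+f(u^a+\phi)-f(u^a)+(\phi-\psi)/b+S_1,\\ \psi_t&=\rho(\phi-\psi)+S_2.\end{aligned} \tag{15}$$

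With $c_i=\dot x_i-\rho\ell_i$ and $I=f(u^a)-\sum_is_if(U_i)$, the sources are

$$S_1=I+\sum_is_i\left\{[c_i-g(\ell_i)]U_i'-\dot\ell_i\,\partial_\ell U_i\right\},\qquad S_2=\sum_is_i\left\{c_iV_i'-\dot\ell_i\,\partial_\ell V_i\right\}.$$

The error made by a single profile is proportional to $g(\ell_i)$ and vanishes on the velocity branches. This allows us to resolve arbitrarily weak interactions.

The interaction term $I$ vanishes for $N\le1$. For $N\ge2$, consider the points closer to $x_i$ than to any other front. Put $y_p=1+U_p$ for $p>i$ and $y_p=1-U_p$ for $p<i$. Then $s_iu^a=U_i+Y$, where $Y=y_{i-1}-y_{i+1}+\cdots$ is a signed sum of the $y_p$. Since $f$ is odd and $f'(\pm1)=-2$,

$$s_iI=3(1-U_i^2)\,Y+O\Big(\sum_{p\ne i}y_p^2\Big).$$

By (9), the product $(1-U_i^2)y_{i+1}$ to the right of $x_i$ is at most $M$ times a weighted geometric mean of $F_i^+$ and $F_i^-$. On the same half cell $y_{i+1}^2\le MF_i^+$ and $|y_{i-1}|\le MF_{i-1}^-$, and more distant fronts contribute $o(1)F$. The left half cell is treated in the same way. Thus $\|I\|_\infty\le MF$.

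On any fixed interval about $x_i$, Eq. (9) gives

$$y_{i+1}=[2+o(1)]F_i^+e^{\sqrt2(x-x_i)},\qquad y_{i-1}=[2+o(1)]F_{i-1}^-e^{-\sqrt2(x-x_i)}.$$

Outside a large interval, the contribution to $\langle I,Q_i'\rangle$ is an arbitrarily small multiple of $F$. Since $\int(1-Q^2)Q'e^{\pm\sqrt2x}dx=8/3$, we obtain

$$-\frac{s_i}{m}\langle I,Q_i'\rangle=k\,(F_i^+-F_{i-1}^-)+o(1)F,\qquad k=12\sqrt2. \tag{16}$$

The constant $k$ is the one known for Allen-Cahn kinks [15].

Next we differentiate the orthogonality conditions in time and use (15). Because $\mathcal HQ'=0$, all terms containing $z$ are $o(1)(Z+|c_i|)$. By (5), the two projections are

$$s_im\,[c_i-g(\ell_i)]+\langle I,Q_i'\rangle\qquad\text{and}\qquad s_im\,(c_i-\dot\ell_i).$$

Both are therefore $o(1)\,[Z+\mathcal R+\max_p(|c_p|+|\dot\ell_p|)]$. Solving this linear system gives

$$c_i,\ \dot\ell_i=g(\ell_i)+k(F_i^+-F_{i-1}^-)+o(1)(Z+\mathcal R). \tag{17}$$

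In particular, $\|S_1\|_\infty+\|S_2\|_\infty\le M\mathcal R+o(1)Z$. Since $g'(\ell_i)$, $\dot d_i$ and $d_iF_i^\pm$ are all $o(1)$, we also have, almost everywhere,

$$|\dot{\mathcal R}|\le o(1)(Z+\mathcal R). \tag{18}$$

It remains to bound $Z$. At $\eta=0$ the linearization about one front is

$$\mathcal A(\phi,\psi)=\big(-\mathcal H\phi+(\phi-\psi)/b,\ (\phi-\psi)/b\big),$$

acting on continuous functions that vanish at infinity. It is a bounded perturbation of $(\nabla^2\phi,0)$, so it generates an analytic semigroup [16]. Duhamel's formula and the heat kernel give $\|e^{t\mathcal A}(\partial_xh_0,0)\|_\infty\le Mt^{-1/2}\|h_0\|_\infty$ on bounded time intervals.

The subspace $\langle\phi,Q'\rangle=\langle\psi,Q'\rangle=0$ is invariant. On it the spectrum of $\mathcal H$ lies in $[\nu_1,\infty)$ for some $\nu_1>0$. Indeed, $\mathcal H$ is a relatively compact perturbation of $-\nabla^2+2$, and eigenfunctions with eigenvalues outside $[2,\infty)$ decay exponentially and belong to $L^2$.

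Eliminating $\psi$ shows that a spectral value $\Lambda\ne-1/b$ of $\mathcal A$ on this subspace solves $b\Lambda^2+b\nu\Lambda+\nu=0$ with $\nu\ge\nu_1$. Nonreal roots have real part $-\nu/2$, and real roots are smaller than $-1/b$. Hence $\|e^{t\mathcal A}\|\le M_0e^{-\gamma_0t}$ on the subspace, with $\gamma_0>0$. The same holds about a uniform state without any orthogonality condition, which covers $N=0$.

Fix $\tau$ with $2M_0e^{-\gamma_0\tau}\le1/4$, and let $t_1\ge t_0$. Take a partition of unity $\chi_i(x)$ with derivatives $o(1)$ and with at most two members nonzero at each point. We require $\chi_i=1$ within $\frac13\min_pd_p(t_1)$ of $x_i(t_1)$.

During $[t_1,t_1+\tau]$ the fronts move by $o(1)$. By (15) and (17),

$$(\chi_iz)_t=\mathcal A_i(\chi_iz)+(\partial_xh_0,0)+h_1,\qquad \|h_0\|_\infty+\|h_1\|_\infty\le M\mathcal R+o(1)Z, \tag{19}$$

where $\mathcal A_i$ is $\mathcal A$ centered at $x_i(t_1)$. The initial value $\chi_iz(t_1)$ satisfies the orthogonality conditions up to $o(1)Z(t_1)$.

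Duhamel's formula and (18) first show that $Z+\mathcal R$ stays below $M(Z+\mathcal R)(t_1)$ on this interval. They then give, with a constant $M_1$ of the same kind as $M$,

$$Z(t_1+\tau)\le\tfrac13Z(t_1)+M_1\mathcal R(t_1),\qquad \mathcal R(t_1+\tau)\ge\mathcal R(t_1)-o(1)(Z+\mathcal R)(t_1).$$

It follows that $W=Z-4M_1\mathcal R$ satisfies $W(t_1+\tau)\le\frac12W(t_1)$. Therefore, for some $\gamma>0$,

$$Z\le M\mathcal R+Me^{-\gamma(t-t_0)}. \tag{20}$$

Inserting this in (17), we arrive at equations of motion that hold for all $t\ge t_0$:

$$\dot x_i=\rho\ell_i+O(\mathcal R)+O(e^{-\gamma(t-t_0)}), \tag{21a}$$

$$\dot\ell_i=g(\ell_i)+k(F_i^+-F_{i-1}^-)+o(1)\mathcal R+O(e^{-\gamma(t-t_0)}). \tag{21b}$$

A first consequence concerns the limit points of $\ell_i(t)$. Suppose that at such a point $|g|$ exceeded $\limsup|\dot\ell_i-g(\ell_i)|$. At late times $\ell_i$ could then cross a neighborhood of that point in one direction only, at a speed bounded below. It would leave and never return, which is a contradiction. Writing $\bar F=\limsup F$ and absorbing the $o(1)$ term, we find

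$$\limsup_{t\to\infty}\mathcal R\le M\bar F. \tag{22}$$

The limit points of $\ell_i$ form an interval on which $|g|\le M\bar F$. Taking a third difference of $g$ and using (7), we see that

$$\text{this interval has length at most }M\bar F^{1/3}. \tag{23}$$

For one front $F=0$. Then $\ell$ converges to a root $\ell^*$, and $Z\to0$ by (20). If the root is simple, $q=\ell-\ell^*$ obeys $\dot q=a(t)q+O(e^{-\gamma t})$, where $a(t)$ eventually has one sign and is bounded away from zero. Since $q\to0$, it decays exponentially, and so do $Z$ and $\dot x-\rho\ell^*$.

If the two ends of $\Omega$ are in different states then $N$ is odd, and $L_0<3m$ forces $N=1$. We have proved:

*Let $L_0<3m$ and let $\eta$ be sufficiently small, with $\beta\ne0$ allowed. Every solution with data (10) that connects the two uniform states converges uniformly, in a frame that follows the front, to one of at most three planar traveling fronts. After a transient it obeys $\dot\ell=[1+o(1)]g(\ell)$ up to an exponentially decaying term. If the limiting root is simple, the solution converges exponentially to a fixed translate of the traveling front.*

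To recover (2), insert (6) in $\dot\ell=g(\ell)$ and return to the original units. Here $\beta\simeq-3a_0/(2a_1\alpha^3)$, and its sign is reversed for a front with the up state on the left.

## V. SEPARATION AND ANNIHILATION INDUCED BY FRONT INTERACTIONS

We now take $\beta=0$ and $N\ge2$, and show first that $\bar F=0$. Suppose instead that $\bar F>0$. At late times $\mathcal R\le M\bar F$, and the exponentially decaying terms in (21) are negligible compared with $\bar F$.

Call a gap *tight* if $\underline d_i=\liminf d_i$ is finite, and call a maximal run of consecutive tight gaps a *chain*. By (21a),

$$\dot d_i=\rho(\ell_{i+1}-\ell_i)+O(\bar F). \tag{24}$$

Across a tight gap $\dot d_i$ cannot stay bounded away from zero. By (23), all fronts of a chain therefore have $|\ell_i-\ell^*|\le M\bar F^{1/3}$ at late times, for one number $\ell^*$ attached to the chain.

Replacing $\ell_i$ by $\ell^*$ in the exponents raises $F_i^\pm$ to a power $1+O(\bar F^{1/3})$. Since $F_i^\pm\le2\bar F$ and $\bar F^{1/3}|\ln\bar F|=o(1)$, this gives

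$$F_i^\pm=e^{-\lambda(\mp\ell^*)d_i}+o(1)\bar F.$$

Define $E_i^\pm=e^{-\lambda(\mp\ell^*)\underline d_i}$ for tight gaps. Set $E_i^\pm=0$ for all other gaps and for $i=0,N$. Then

$$\limsup F_i^\pm=E_i^\pm+o(1)\bar F,\qquad \max_{i,\pm}E_i^\pm=[1+o(1)]\bar F. \tag{25}$$

The quantity $P_i=E_i^+-E_{i-1}^-$ is the net pull on front $i$ when both of its gaps take their smallest values.

Consider a tight gap, and fix a large number $T$ that is independent of $\kappa$. Choose a late time $t_1$ such that $d_i(t_1)\le\underline d_i+\bar F$, while $d_i\ge\underline d_i-\bar F$ for all $t\ge t_1-T$. Put $q=\ell_{i+1}-\ell_i$.

By (21b), $|\dot q|\le M\bar F$. By (24),

$$-2\bar F\le d_i(t_1\pm1)-d_i(t_1)=\pm\rho q(t_1)+O(\bar F).$$

Hence $|q|\le MT\bar F$ for $|t-t_1|\le T$. As $g'=o(1)$, it follows that $g(\ell_{i+1})-g(\ell_i)=o(1)\bar F$ on this interval.

On the same interval $d_i=\underline d_i+o(1)$, so $F_i^\pm=E_i^\pm+o(1)\bar F$. The forces across the neighboring gaps are bounded above by (25). Equation (21b) now gives

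$$\dot q\le k(E_{i+1}^+-E_i^--E_i^++E_{i-1}^-)+o(1)\bar F=k(P_{i+1}-P_i)+o(1)\bar F.$$

Integrating twice with the help of (24),

$$-4\bar F\le d_i(t_1+T)+d_i(t_1-T)-2d_i(t_1)\le\rho T^2\left[k(P_{i+1}-P_i)+o(1)\bar F\right]+MT\bar F.$$

Given any $\vartheta>0$, we can choose $T$ large and then $\kappa$ small so that

$$P_i\le P_{i+1}+\vartheta\bar F. \tag{26}$$

For a gap that is not tight, (26) holds because $P_i\le0\le P_{i+1}$.

The first front is pulled only to the right and the last only to the left, so $P_1\ge0\ge P_N$. With (26) this implies $|P_i|\le N\vartheta\bar F$ for every $i$.

In a chain with $\lambda(-\ell^*)\le\lambda(\ell^*)$ we have $E_i^-\le E_i^+$. Starting from the left end, where $E_{i-1}^-=0$, and using $E_i^+=E_{i-1}^-+P_i$, we find $E_i^\pm\le N^2\vartheta\bar F$ throughout the chain. In the opposite case we start from the right end and use $E_i^-=E_{i+1}^+-P_{i+1}$. Since $N\le L_0/m$, we may fix $\vartheta$ in advance so that $N^2\vartheta<1/2$. This contradicts (25).

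Thus $\bar F=0$ and all gaps diverge. By (20)–(23), each $\ell_i$ converges to a root $\ell_i^*$, $\dot x_i\to\rho\ell_i^*$, and $Z\to0$. Because the fronts keep their order, $\ell_1^*\le\dots\le\ell_N^*$.

We next show that two fronts cannot share a stable root. Such a root is the smallest or the largest. After reflecting $x$ and $j$ if necessary, we may suppose that exactly the first $n\ge2$ fronts converge to a root $\ell^*$ with $\mu=-g'(\ell^*)>0$. Note that $\mu=o(1)$.

If $n<N$, we must first remove the other fronts from the error terms in (21). Choose speeds with $\rho\ell^*<p<p'<\rho\ell_{n+1}^*$, and let

$$\omega=\left[1+e^{\kappa(x-pt)}\right]^{-1}.$$

The derivatives of $\omega$ are $o(1)\omega$. For some $\gamma'>0$ we have $\omega=O(e^{-\gamma't})$ to the right of the ray $x=p't$. To the left of this ray the last $N-n$ fronts contribute $O(e^{-\gamma't})$ to $u^a$, $S_1$ and $S_2$.

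Hence $\omega z$ satisfies (15) with only the first $n$ fronts present, apart from two kinds of terms. The first are sources of size $O(e^{-\gamma't})$. The second are commutators of the form appearing in (19), of size $o(1)\|\omega z\|_\infty$. In the projections on $Q_i'$ with $i\le n$, replacing $z$ by $\omega z$ also costs only $O(e^{-\gamma't})$.

The derivation of (17)–(21) therefore applies with $Z=\|\omega z\|_\infty$. So (21) holds for $i\le n$, with $F_n^\pm$ replaced by zero, with $\mathcal R$ formed from the first $n$ fronts alone, and with remainders $O(e^{-\gamma't})$ after decreasing $\gamma'$. We use this form from here on. For $n=N$ it is (21) itself.

Put $q_i=\ell_i-\ell^*$. At late times $g(\ell_i)=-[1+o(1)]\mu q_i$. Replace $F_i^\pm$ by $\hat F_i^\pm=e^{-\lambda(\mp\ell^*)d_i}$, and let $\hat F$ be the largest of these. The error is at most $Md_ie^{-d_i}\max_r|q_r|$, which is eventually $o(1)\mathcal R$ because $d_i\to\infty$. From (21b),

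$$\frac{d}{dt}\sum_{i\le n}|q_i|\le-\sum_{i\le n}|g(\ell_i)|+M\hat F+o(1)\mathcal R+O(e^{-\gamma't}).$$

Integrating from a fixed late time gives

$$\int^t\mathcal R\le M\int^t\hat F+\text{const}. \tag{27}$$

We eliminate the velocities by introducing $\xi_i=(\mu/\rho)(x_i-\rho\ell^*t)+q_i$. Since $\mu=o(1)$, equations (21) give

$$\dot\xi_i=k(\hat F_i^+-\hat F_{i-1}^-)+o(1)\mathcal R+O(e^{-\gamma't}).$$

Suppose that $\lambda(-\ell^*)\le\lambda(\ell^*)$, so that $\hat F_i^-\le\hat F_i^+$. The weighted width $S=\sum_{i<n}2^{-i}(\xi_n-\xi_i)$ then satisfies

$$\begin{aligned}\dot S&\le-k\sum_{i<n}2^{-i}\left(\hat F_i^+-\tfrac12\hat F_i^-\right)+o(1)\mathcal R+O(e^{-\gamma't})\\&\le-2^{-n}k\hat F+o(1)\mathcal R+O(e^{-\gamma't}).\end{aligned} \tag{28}$$

In the opposite case the same bound holds for $S=\sum_{i>1}2^{i-n-1}(\xi_i-\xi_1)$. By (27) and (28), $S$ is bounded above when $\kappa$ is small. But $S\to\infty$, because the gaps diverge and $q_i\to0$. This contradiction, together with section IV for $N\le1$, proves our main result:

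*Let $a_0=0$, and fix $a_1>1$, the channel, and the bounds $R$ and $L_0$. There is $\eta_0>0$ such that for $\eta\le\eta_0$ every solution with data (10) has the following property. There are $N\le L_0/m$ roots $\ell_1^*\le\dots\le\ell_N^*$ of $g$, and positions $x_i(t)$ with $\dot x_i\to\rho\ell_i^*$ and $x_{i+1}-x_i\to\infty$, such that, up to an overall change of sign of $(u,v)$,*

$$\sup_\Omega\left|\begin{pmatrix}u+1\\v+1\end{pmatrix}-\sum_{i=1}^N(-1)^{i-1}\begin{pmatrix}U_{\ell_i^*}(x-x_i(t))+1\\V_{\ell_i^*}(x-x_i(t))+1\end{pmatrix}\right|\to0\qquad(t\to\infty). \tag{29}$$

*No stable root occurs more than once.*

No nondegeneracy was assumed, so (29) holds also at the end points of the branches and at the NIB point itself.

When there is only one root and it is stable, the result forces $N\le1$. The parity of $N$ is fixed by the states at the two ends. This gives the front transition for large data:

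*Under the same conditions, let $\sigma>0$ and $|j|>j_c$, with $j_c$ given by (8), or let $\sigma<0$. Every solution that connects the two uniform states converges uniformly and exponentially to a translate of the one remaining traveling front. Every other solution converges uniformly and exponentially to a uniform state.*

## VI. CONCLUSION

Near the NIB bifurcation, the velocity-field relation of Ref. [4] determines the possible final states of all solutions of the symmetric system below a given energy. Inside the hysteresis range the survivors are at most one front on each Bloch branch, with any other fronts lying between them on the middle branch. Outside that range at most one front survives.

Equation (29) also shows what cannot persist. In the parameter and energy range covered there are no traveling pulses, breathing domains or chaotically moving fronts. Vortices, which are crossings of the zero contours of $u$ and $v$, are transient when $J\neq0$. In that case $g(0)\neq0$, so every limiting root is nonzero. The relation $V-U=\ell^*V'$ then keeps $|U|+|V|$ bounded away from zero, and by (29) all vortices disappear after a finite time.

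The results have several limitations. The threshold $\eta_0$ depends on the bounds (10) and on the channel, and we have not estimated it. Nothing is claimed about spiral waves in the whole plane. We have not bounded the number of fronts on the middle branch, or on a degenerate root, beyond $N\le L_0/m$. For $a_0\ne0$ we have treated only energies below $3m$, since the asymmetry can balance the attraction and the argument of section V no longer applies. Finally, inhibitor diffusion is not covered. When it is strong, fronts can repel and form breathing domains [5], and a different classification should be expected.

---

[1] P. Coullet, J. Lega, B. Houchmanzadeh, and J. Lajzerowicz, Phys. Rev. Lett. **65**, 1352 (1990).

[2] H. Ikeda, M. Mimura, and Y. Nishiura, Nonlinear Anal. **13**, 507 (1989); Y. Nishiura, M. Mimura, H. Ikeda, and H. Fujii, SIAM J. Math. Anal. **21**, 85 (1990).

[3] A. Hagberg and E. Meron, Nonlinearity **7**, 805 (1994).

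[4] C. Elphick, A. Hagberg, and E. Meron, Phys. Rev. E **51**, 3052 (1995).

[5] A. Hagberg, E. Meron, I. Rubinstein, and B. Zaltzman, Phys. Rev. E **55**, 4450 (1997); A. Hagberg and E. Meron, Physica D **123**, 460 (1998); K. Nishi, Y. Nishiura, and T. Teramoto, arXiv:1802.08321.

[6] S.-I. Ei, H. Ikeda, and T. Kawana, Japan J. Indust. Appl. Math. **25**, 117 (2008).

[7] M. Chirilus-Bruckner, P. van Heijster, H. Ikeda, and J.D.M. Rademacher, J. Nonlinear Sci. **29**, 2911 (2019); M. Chirilus-Bruckner, P. van Heijster, and J.D.M. Rademacher, arXiv:2406.04458.

[8] S.-I. Ei, J. Dynam. Differential Equations **14**, 85 (2002); S.-I. Ei, M. Mimura, and M. Nagayama, Physica D **165**, 176 (2002).

[9] P.C. Fife and J.B. McLeod, Arch. Ration. Mech. Anal. **65**, 335 (1977).

[10] E. Risler, arXiv:1604.00804 and arXiv:1604.02002.

[11] R. Côte, Y. Martel, and X. Yuan, Arch. Ration. Mech. Anal. **239**, 1837 (2021).

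[12] Y.-Y. Chen, H. Ninomiya, and C.-H. Wu, SIAM J. Math. Anal. **53**, 7081 (2021).

[13] C.-N. Chen, S. Jimbo, and Y. Morita, Nonlinearity **28**, 1003 (2015), and references therein.

[14] H. Berestycki and L. Nirenberg, Bol. Soc. Brasil. Mat. **22**, 1 (1991).

[15] K. Kawasaki and T. Ohta, Physica A **116**, 573 (1982); J. Carr and R.L. Pego, Comm. Pure Appl. Math. **42**, 523 (1989).

[16] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, Berlin, 1981).
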